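\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[The radius of analyticity for gKdV and NLS]{A short proof of the $T^{-1/2}$ lower bound on the radius of spatial analyticity for the defocusing gKdV and NLS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Baldasso and Correia showed that the radius of analyticity of solutions to the one-dimensional defocusing generalized KdV and nonlinear Schr\"odinger equations satisfies $\sigma(T)\gtrsim T^{-\frac12-\epsilon}$. We give a short proof which treats the two equations together and removes the $\epsilon$. It combines one quadratic functional, an elementary pointwise inequality and classical linear estimates, and requires no decomposition into frequency regions.
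\end{abstract}

\section{Introduction}

\subsection{The problem and the main results}
This note concerns the defocusing generalized Korteweg--de Vries equation
\begin{equation}\label{gkdv}\tag{gKdV}
\partial_tu+\partial_x^3u-u^k\partial_xu=0,\qquad u(x,0)=u_0(x),
\end{equation}
with $u:\R^2\to\R$ and $k\ge4$ even, and the defocusing nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{NLS}
i\partial_tu+\partial_x^2u-|u|^{p-1}u=0,\qquad u(x,0)=u_0(x),
\end{equation}
with $u:\R^2\to\mathbb{C}$ and $p\ge3$ odd. The data belong to a Gevrey space $G^{\sigma,s}(\R)$, whose norm is
\[
\|f\|_{G^{\sigma,s}}^2=\int_\R e^{2\sigma|\xi|}\jap{\xi}^{2s}|\widehat f(\xi)|^2\,d\xi,\qquad \jap{\xi}=(1+\xi^2)^{1/2}.
\]
Elements of this space are holomorphic in the strip $|\operatorname{Im}z|<\sigma$. The question is how wide a strip $\sigma(T)$ the solution retains up to time $T$.

For \eqref{gkdv}, Bona, Gruji\'c and Kalisch \cite{BGK} proved $\sigma(T)\gtrsim T^{-(k^2+3k+2)}$, and Baldasso and Panthee \cite{BP} lowered the exponent to $\frac{2k}{k+4}+\epsilon$. The smaller powers have been studied separately: see \cite{SdS,HW} for $k=1$, \cite{ST4} for $k=3$, and \cite{FP} for $k=2$, where a conservation law at the $H^2$ level gives the rate $T^{-1/2}$. For \eqref{nls}, the rate $T^{-1}$ is due to Tesfahun \cite{Tes} when $p=3$ and to Ahn, Kim and Seo \cite{AKS} in general. Getachew and Belayneh \cite{GB} obtained $T^{-4/5}$ for $p=3$ and $T^{-2/3}$ for $p>3$.

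The closest work to ours is that of Baldasso and Correia \cite{BC}, who reached $T^{-\frac12-\epsilon}$ for both equations. They reduce the problem to four nonlinear smoothing estimates. These are derived from the frequency-restricted estimates of \cite{COS}, the induction on the degree of \cite{CL}, and a study of the stationary points of each resonance function. We prove their two theorems by a more direct route, which also gives the endpoint.

\begin{theorem}\label{thm:kdv}
Let $k\ge4$ be even, let $\sigma_0>0$ and let $u_0\in G^{\sigma_0,1}(\R)$ be real-valued. There is $c>0$, depending only on $k$, $\sigma_0$ and $\|u_0\|_{G^{\sigma_0,1}}$, such that for every $T>0$ the problem \eqref{gkdv} has a unique solution
\begin{equation}\label{eq:main}
u\in C([-T,T];G^{\sigma(T),1}(\R)),\qquad \sigma(T)=\min\{\sigma_0,\,cT^{-1/2}\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:nls}
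Let $p\ge3$ be odd, let $\sigma_0>0$ and let $u_0\in G^{\sigma_0,1}(\R)$. There is $c>0$, depending only on $p$, $\sigma_0$ and $\|u_0\|_{G^{\sigma_0,1}}$, such that for every $T>0$ the problem \eqref{nls} has a unique solution satisfying \eqref{eq:main}.
\end{theorem}

\begin{remark}
Put $T_*=(c/\sigma_0)^2$. Considering $T\le T_*$ and $T\ge T_*$ in turn, we get $\sigma(T)\ge\min\{\sigma_0,\,cT_*^{\epsilon}\,T^{-\frac12-\epsilon}\}$ for all $T>0$ and $\epsilon>0$. This is the bound stated in \cite{BC}. We do not claim that the exponent $\frac12$ is optimal.
\end{remark}

\subsection{Outline of the method}
Smooth solutions conserve the $L^2$ norm and the energy, which for the two equations is respectively
\[
\int_\R|\partial_xu|^2+\frac{2u^{k+2}}{(k+1)(k+2)}\,dx
\qquad\text{and}\qquad
\int_\R|\partial_xu|^2+\frac{2|u|^{p+1}}{p+1}\,dx .
\]
By Sobolev embedding, it follows that
\begin{equation}\label{eq:H1}
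\|u(t)\|_{H^1}\le K,
\end{equation}
where $K$ depends only on the equation and on an upper bound for $\|u_0\|_{H^1}$.

We follow the scheme of Selberg and Tesfahun \cite{ST}, also used in \cite{SdS,BC}. If a quantity controlling the Gevrey norm increases by $O(\sigma^2)$ on each interval of local existence, then it stays bounded up to times of order $\sigma^{-2}$. Two choices make this increment easy to estimate.

\emph{1. A quadratic functional.} It is customary to insert a Gevrey weight into the nonlinear energy. We leave the energy as it is, and track only the part of the Gevrey norm that \eqref{eq:H1} does not control:
\begin{equation}\label{eq:Q}
Q_\sigma(f)=\int_\R\xi^2\sinh^2(\sigma\xi)\,|\widehat f(\xi)|^2\,d\xi .
\end{equation}
For real $f$ this is the squared $L^2$ norm of $\operatorname{Im}f'(\cdot+i\sigma)$. The weight contains the factor $\sigma^2$ from the start, and the time derivative of $Q_\sigma$ is a single multilinear form. The use of hyperbolic weights to gain two powers of $\sigma$ is due to Dufera, Mebrate and Tesfahun \cite{DMT}, who work with $\cosh(\sigma\xi)$; see also \cite{FP}.

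\emph{2. One pointwise inequality.} Lemma \ref{lem:weight} bounds the multiplier of this form by the sum of two terms, at all frequencies and for every choice of signs. The first term contains the resonance function, and is handled by Sobolev embedding once we work in a Bourgain space with $b=1$. In the second, the derivatives are spread over four factors, and H\"older's inequality applies.

Symmetrizing a multiplier and comparing it with the resonance function is a standard step in the $I$-method. It was applied to analyticity in \cite{HW} and, as a normal form, in \cite{AK}. Our lemma is modelled on arguments for the growth of Sobolev norms in periodic NLS, due to Bourgain \cite{Bo04} and Colliander, Kwon and Oh \cite{CKO}. In that setting, Berti, Planchon, Tzvetkov and Visciglia \cite{BPTV} also reduce matters to terms with four differentiated factors.

Section \ref{sec:prelim} contains the function spaces and the pointwise inequality. Section \ref{sec:radius} deduces both theorems, including the local theory, from two multilinear estimates. These are proved in Section \ref{sec:multi}. Apart from the conservation laws, the only results we quote are the linear estimates \eqref{eq:schr} and \eqref{eq:airy}.

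\section{Preliminaries}\label{sec:prelim}

With $D=-i\partial_x$, both equations take the form
\begin{equation}\label{eq:pde}
Lu=F(u),\qquad L=\partial_t-i\omega(D),\qquad F(u)=i\kappa D^{d-2}\big(|u|^{n-2}u\big),
\end{equation}
where
\[
\begin{array}{lllll}
\omega(\xi)=\xi^3,& d=3,& n=k+2,& \kappa=\frac1{k+1}&\text{for \eqref{gkdv}},\\[3pt]
\omega(\xi)=-\xi^2,& d=2,& n=p+1,& \kappa=-1&\text{for \eqref{nls}}.
\end{array}
\]
In both cases $n$ is even and $n\ge2d$. We write $S(t)=e^{it\omega(D)}$ and $\|f\|_\sigma=\|f\|_{G^{\sigma,1}}$. The unitary Fourier transforms in $x$ and in $(x,t)$ are denoted by $\widehat u$ and $\widetilde u$. \emph{Implicit constants depend only on $d$ and $n$.}

Given a time scale $\delta\in(0,1]$ and $\sigma\ge0$, let $X^\sigma$ be the Hilbert space with norm
\begin{equation}\label{eq:X}
\begin{split}
\|u\|_{X^\sigma}^2&=\int_\R\Big(\delta^{-1}\|u(t)\|_\sigma^2+\delta\|Lu(t)\|_\sigma^2\Big)\,dt\\
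&=\iint\big(\delta^{-1}+\delta|\tau-\omega(\xi)|^2\big)\,e^{2\sigma|\xi|}\jap{\xi}^2|\widetilde u(\xi,\tau)|^2\,d\xi\,d\tau .
\end{split}
\end{equation}
This is the Gevrey version of Bourgain's space $X^{s,b}$ \cite{Bo93} with $s=b=1$, rescaled in time. The usual transference principle \cite[Lemma 2.9]{Tao} holds uniformly in $\delta$.

\begin{lemma}\label{lem:transfer}
We have $X^\sigma\subset C(\R;G^{\sigma,1})$ and $\sup_t\|u(t)\|_\sigma\lesssim\|u\|_{X^\sigma}$. If $Y$ is a mixed Lebesgue space on $\R^2$ and $m(D)$ is a multiplier with $\|m(D)S(t)f\|_Y\lesssim\|f\|_{H^1}$, then $\|m(D)u\|_Y\lesssim\|u\|_{X^0}$.
\end{lemma}

\begin{proof}
Set $\widehat{f_\lambda}(\xi)=\widetilde u(\xi,\lambda+\omega(\xi))$. Fourier inversion and Cauchy--Schwarz give
\[
u(t)=\frac1{\sqrt{2\pi}}\int_\R e^{it\lambda}S(t)f_\lambda\,d\lambda,\qquad
\int_\R\|f_\lambda\|_\sigma\,d\lambda\le\Big(\int_\R\frac{d\lambda}{\delta^{-1}+\delta\lambda^2}\Big)^{1/2}\|u\|_{X^\sigma}.
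\]
The last integral equals $\pi$. Now apply Minkowski's inequality and dominated convergence.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}\label{lem:weight}
Let $\xi_1+\dots+\xi_n=0$, and suppose that the numbers $N_j=|\xi_j|$ satisfy $N_1\ge\dots\ge N_n$. For $\sigma>0$ and arbitrary signs $\varepsilon_j\in\{\pm1\}$, put
\[
\Phi=\sum_{j=1}^n\varepsilon_jN_j^d,\qquad \M=\sum_{j=1}^n\varepsilon_jN_j^d\sinh^2(\sigma N_j).
\]
Then
\begin{equation}\label{eq:weight}
|\M|\lesssim\sigma^2e^{\sigma(N_1+\dots+N_n)}\Big(N_1N_2|\Phi|+N_1^{d-1}N_2N_3N_4\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $s_j=\sinh^2(\sigma N_j)$. Since $\sinh x\le xe^x$ for $x\ge0$, we have $s_1\le\sigma^2N_1^2e^{2\sigma N_1}$ and
\[
0\le s_1-s_j=\sinh\big(\sigma(N_1+N_j)\big)\sinh\big(\sigma(N_1-N_j)\big)\le\sigma^2(N_1^2-N_j^2)e^{2\sigma N_1}.
\]
Inserting these bounds in $\M=s_1\Phi-\sum_{j\ge2}\varepsilon_jN_j^d(s_1-s_j)$ gives
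\[
|\M|\le\sigma^2e^{2\sigma N_1}\Big(N_1^2|\Phi|+N_2^d(N_1^2-N_2^2)+nN_1^2N_3^d\Big).
\]
For the middle term, note that
\[
N_2^{d-2}(N_1^2-N_2^2)\le N_1^d-N_2^d\le|\varepsilon_1N_1^d+\varepsilon_2N_2^d|\le|\Phi|+nN_3^d .
\]
Hence
\begin{equation}\label{eq:step1}
|\M|\lesssim\sigma^2e^{2\sigma N_1}N_1^2\big(|\Phi|+N_3^d\big).
\end{equation}

\textbf{Step 2.} We next prove a resonance inequality, of a kind familiar from \cite{CKSTT}:
\begin{equation}\label{eq:step2}
N_3^d\lesssim|\Phi|+N_3^{d-1}N_4 .
\end{equation}
Let $\nu=|\xi_1+\xi_2|=|\xi_3+\dots+\xi_n|$. Then $|\nu-N_3|\le nN_4$, so $|\nu^d-N_3^d|\lesssim N_3^{d-1}N_4$. In some order, the three numbers $N_1,N_2,\nu$ are $a+b$, $a$, $b$ with $a\ge b\ge0$. Whatever the signs,
\[
|\varepsilon_1N_1^d+\varepsilon_2N_2^d+\varepsilon_3\nu^d|\ge(a+b)^d-a^d-b^d\ge b^d\ge\min\{N_3,\nu\}^d .
\]
The left side is at most $|\Phi|+|\nu^d-N_3^d|+nN_4^d$, and the right side is at least $N_3^d-|\nu^d-N_3^d|$. This proves \eqref{eq:step2}.

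Finally, $N_1\le N_2+\dots+N_n$ implies both $2N_1\le N_1+\dots+N_n$ and $N_1\le nN_2$. Substituting \eqref{eq:step2} into \eqref{eq:step1} and using $N_3^{d-2}\le N_1^{d-2}$, we obtain \eqref{eq:weight}.
\end{proof}

\section{Radius of analyticity for the two equations}\label{sec:radius}

\subsection{Local well-posedness in the Gevrey space}
For $\sigma>0$, a solution in $C(I;G^{\sigma,1})$ belongs to $C^1(I;G^{\sigma',s})$ for all $0\le\sigma'<\sigma$ and all $s$. In particular it obeys the conservation laws, and hence \eqref{eq:H1}. It is also determined by its value at one time. Indeed, the difference $z$ of two such solutions satisfies $|\frac d{dt}\|z\|_{L^2}^2|\le C\|z\|_{L^2}^2$ on compact intervals, after one integration by parts in the case of \eqref{gkdv}.

Local existence is known \cite{AKS,BP}. We need it in the space \eqref{eq:X}, where it follows quickly from the next estimate, proved in Section \ref{sec:multi}.

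\begin{lemma}\label{lem:F}
For $u,v\in X^\sigma$,
\[
\|F(u)-F(v)\|_{L^2_tG^{\sigma,1}}\lesssim\big(\|u\|_{X^\sigma}+\|v\|_{X^\sigma}\big)^{n-2}\|u-v\|_{X^\sigma}.
\]
\end{lemma}

\begin{theorem}\label{thm:local}
There is $C_1=C_1(d,n)\ge1$ and, for each $R>0$, a number $\delta=\delta(R,d,n)\in(0,1]$ with the following property. If $\sigma>0$, $t_0\in\R$ and $\|f\|_\sigma\le R$, with $f$ real in the case of \eqref{gkdv}, then some $U\in X^\sigma$ solves the equation for $|t-t_0|\le2\delta$ and satisfies
\[
U(t_0)=f,\qquad \|U\|_{X^\sigma}+\sup_t\|U(t)\|_\sigma\le C_1\|f\|_\sigma .
\]
\end{theorem}

\begin{proof}
We may take $t_0=0$. Let $\chi(t)$ equal $1$ for $|t|\le2\delta$ and $0$ for $|t|\ge3\delta$, and be linear in between. Define
\[
\mathcal Tu=\chi y,\qquad y(t)=S(t)f+\int_0^tS(t-t')F(u(t'))\,dt'.
\]
On the support of $\chi$ we have $\|y(t)\|_\sigma\le\|f\|_\sigma+(3\delta)^{1/2}\|F(u)\|_{L^2_tG^{\sigma,1}}$. Moreover $L(\chi y)=\chi'y+\chi F(u)$ and $|\chi'|\le\delta^{-1}$. The first line of \eqref{eq:X} and Lemma \ref{lem:F} therefore give
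\begin{align*}
\|\mathcal Tu\|_{X^\sigma}&\le C\|f\|_\sigma+C\delta^{1/2}\|u\|_{X^\sigma}^{n-1},\\
\|\mathcal Tu-\mathcal Tv\|_{X^\sigma}&\le C\delta^{1/2}\big(\|u\|_{X^\sigma}+\|v\|_{X^\sigma}\big)^{n-2}\|u-v\|_{X^\sigma},
\end{align*}
with $C=C(d,n)$. If $\delta^{1/2}R^{n-2}$ is small enough, $\mathcal T$ is a contraction on the closed ball of radius $2C\|f\|_\sigma$ in $X^\sigma$. For \eqref{gkdv} we restrict it to real-valued functions. Let $U$ be the fixed point and apply Lemma \ref{lem:transfer}.
\end{proof}

\subsection{Almost conserved quantity}
The functional \eqref{eq:Q} and the $H^1$ norm together control the Gevrey norm. Precisely, for $0<\sigma\le\sigma_0$ and $C_0=8e^{2\sigma_0}$,
\begin{equation}\label{eq:equiv}
Q_\sigma(f)\le\|f\|_\sigma^2\le C_0\big(\|f\|_{H^1}^2+Q_\sigma(f)\big).
\end{equation}
For the second inequality, bound $e^{2\sigma|\xi|}$ by $e^{2\sigma_0}$ when $|\xi|\le1$ and by $2+4\sinh^2(\sigma\xi)$ when $|\xi|>1$.

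To compute the time derivative, set
\[
u_j=u,\quad\omega_j(\xi)=\omega(\xi)\quad(j\text{ odd}),\qquad\qquad
u_j=\overline u,\quad\omega_j(\xi)=-\omega(-\xi)\quad(j\text{ even}).
\]
Let $\Gamma$ be the hyperplane $\xi_1+\dots+\xi_n=0$, with measure $d\xi_1\cdots d\xi_{n-1}$, and define
\[
J_j=\int_\Gamma\omega_j(\xi_j)\sinh^2(\sigma\xi_j)\prod_{l=1}^n\widehat{u_l}(\xi_l),\qquad \Lambda_\sigma(u)=\sum_{j=1}^nJ_j .
\]
Suppose that $u$ is a solution with values in $G^{\rho,1}$ for some $\rho>\sigma$, so that these integrals converge absolutely. The linear part of \eqref{eq:pde} preserves $Q_\sigma$, and therefore
\[
\frac d{dt}Q_\sigma(u)=-2\kappa\operatorname{Im}\int_\R\xi^d\sinh^2(\sigma\xi)\,(u_1\cdots u_{n-1})^\wedge(\xi)\,\widehat{u_n}(-\xi)\,d\xi .
\]
This is a real constant times $\operatorname{Im}J_n$. By symmetry, $J_j$ depends only on the parity of $j$. Conjugating and changing each $\xi_l$ to $-\xi_l$ shows that $\overline{J_n}=-J_1$. Thus $\Lambda_\sigma(u)=\frac n2(J_1+J_n)=in\operatorname{Im}J_n$, and
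\begin{equation}\label{eq:dQ}
\frac d{dt}Q_\sigma(u(t))=\gamma\,\Lambda_\sigma(u(t))
\end{equation}
for a constant $\gamma$ depending only on $d$ and $n$. The following bound is also proved in Section \ref{sec:multi}.

\begin{lemma}\label{lem:Lambda}
Let $\rho>\sigma>0$, $u\in X^\rho$, $a\in\R$ and $\psi(t)=\max\{0,\,1-|t-a|/\delta\}$. Then
\[
\Big|\int_\R\psi(t)\Lambda_\sigma(u(t))\,dt\Big|\lesssim\sigma^2\|u\|_{X^\sigma}^n .
\]
\end{lemma}

A sharp time cutoff does not preserve $X^\sigma$, whereas $\psi$ does. For this reason we state the almost conservation law for time averages of $Q_\sigma$.

\begin{corollary}\label{cor:acl}
There is $C_2=C_2(d,n)$ such that, if $\sigma>0$ and $U\in X^\sigma$ solves \eqref{eq:pde} on $[a-\delta,a+\delta]$, then
\[
\frac1\delta\int_a^{a+\delta}Q_\sigma(U(t))\,dt\le\frac1\delta\int_{a-\delta}^aQ_\sigma(U(t))\,dt+C_2\sigma^2\|U\|_{X^\sigma}^n .
\]
\end{corollary}

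\begin{proof}
For $0<\sigma'<\sigma$, the difference of the two averages of $Q_{\sigma'}(U)$ equals
\[
-\int\psi'\,Q_{\sigma'}(U)\,dt=\int\psi\,\frac d{dt}Q_{\sigma'}(U)\,dt .
\]
By \eqref{eq:dQ} and Lemma \ref{lem:Lambda}, this is at most $C_2\sigma^2\|U\|_{X^\sigma}^n$. Let $\sigma'\uparrow\sigma$ and use monotone convergence.
\end{proof}

\subsection{Global extension and the lower bound on the radius}

\begin{proof}[Proof of Theorems \ref{thm:kdv} and \ref{thm:nls}]
Uniqueness was noted above. The symmetry $u(x,t)\mapsto u(-x,-t)$ of \eqref{gkdv} and the symmetry $u(x,t)\mapsto\overline{u(x,-t)}$ of \eqref{nls} reduce existence to the interval $[0,T]$. With $K$ as in \eqref{eq:H1}, define
\[
B=C_1^2\|u_0\|_{\sigma_0}^2,\qquad R^2=C_0(K^2+B+1),\qquad \Theta=C_2(C_1R)^n .
\]
Let $\delta=\delta(R,d,n)$ be given by Theorem \ref{thm:local}, and put $c=(\delta/\Theta)^{1/2}$. These numbers depend only on the equation, $\sigma_0$ and $\|u_0\|_{\sigma_0}$. Fix $T>0$ and let $\sigma=\min\{\sigma_0,cT^{-1/2}\}$, so that $\Theta\sigma^2T/\delta\le1$.

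We show by induction on $j=0,1,\dots,\lfloor T/\delta\rfloor+1$ that the solution exists in $C([-\delta,j\delta];G^{\sigma,1})$ and that
\begin{equation}\label{eq:ind}
\frac1\delta\int_{(j-1)\delta}^{j\delta}Q_\sigma(u(t))\,dt\le B+j\Theta\sigma^2 .
\end{equation}
Since $\|u_0\|_\sigma\le\|u_0\|_{\sigma_0}\le R$, the case $j=0$ follows from Theorem \ref{thm:local} and \eqref{eq:equiv}.

Assume the claim for some $j\le T/\delta$. The right side of \eqref{eq:ind} is at most $B+1$, so $Q_\sigma(u(t_j))\le B+1$ for some $t_j\in[(j-1)\delta,j\delta]$. By \eqref{eq:H1} and \eqref{eq:equiv}, $\|u(t_j)\|_\sigma\le R$. Theorem \ref{thm:local}, applied at $t_j$, provides $U$ with $\|U\|_{X^\sigma}\le C_1R$ which solves the equation on $[(j-1)\delta,(j+1)\delta]$. By uniqueness, $U$ extends $u$ up to time $(j+1)\delta$. Corollary \ref{cor:acl} with $a=j\delta$ then gives \eqref{eq:ind} for $j+1$.

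The last value of $j$ satisfies $j\delta>T$, and the proof is complete.
\end{proof}

\section{Proof of the multilinear estimates}\label{sec:multi}

\subsection{Consequences of the linear theory}
We use Strichartz's inequality \cite{Str},
\begin{equation}\label{eq:schr}
\|e^{it\partial_x^2}f\|_{L^6_{x,t}}\lesssim\|f\|_{L^2},
\end{equation}
and the Strichartz, local smoothing and maximal function estimates for the Airy group, as given by Kenig, Ponce and Vega \cite{KPV91,KPV93}:
\begin{equation}\label{eq:airy}
\big\||D|^{\frac16}e^{-t\partial_x^3}f\big\|_{L^6_{x,t}}+\big\||D|e^{-t\partial_x^3}f\big\|_{L^\infty_xL^2_t}+\big\||D|^{-\frac14}e^{-t\partial_x^3}f\big\|_{L^4_xL^\infty_t}\lesssim\|f\|_{L^2}.
\end{equation}
All norms are taken over $(x,t)\in\R^2$. Put $P(\xi)=\jap{\xi}|\xi|^{d-2}$.

\begin{lemma}\label{lem:products}
For $n-3\le m\le n-1$,
\begin{equation}\label{eq:products}
\big\||D|w\big\|_{L^6_{x,t}}\lesssim\|w\|_{X^0},\qquad
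\big\|(P(D)w_1)\,w_2\cdots w_m\big\|_{L^2_{x,t}}\lesssim\prod_{j=1}^m\|w_j\|_{X^0}.
\end{equation}
The left sides are unchanged if any of the functions is replaced by its conjugate.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:schr}, \eqref{eq:airy} and Lemma \ref{lem:transfer}. For the second, note that $\|w_j\|_{L^\infty_{x,t}}\lesssim\|w_j\|_{X^0}$. If $d=2$, it is then enough to observe that $\|\jap{D}w_1\|_{L^2_{x,t}}\le\|w_1\|_{X^0}$, because $\delta\le1$. If $d=3$, then $m\ge3$ and
\[
\|(P(D)w_1)w_2w_3\|_{L^2_{x,t}}\le\|P(D)w_1\|_{L^\infty_xL^2_t}\|w_2\|_{L^4_xL^\infty_t}\|w_3\|_{L^4_xL^\infty_t}.
\]
We conclude by \eqref{eq:airy} and Lemma \ref{lem:transfer}. The last assertion holds because $|D|$ and $P(D)$ commute with conjugation.
\end{proof}

\subsection{The two estimates}
Define the \emph{majorant} $z^\sharp$ of a function $z$ by $\widetilde{z^\sharp}=e^{\sigma|\xi|}|\widetilde z|$. Then $\|z^\sharp\|_{X^0}=\|z\|_{X^\sigma}$, and the majorant of $\overline z$ is $\overline{z^\sharp}$.

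\begin{proof}[Proof of Lemma \ref{lem:F}]
The difference $F(u)-F(v)$ is a sum of $n-1$ terms of the form $i\kappa D^{d-2}(z_1\cdots z_{n-1})$. Up to conjugation, one factor is $u-v$ and each of the others is $u$ or $v$. If $\xi=\xi_1+\dots+\xi_{n-1}$, then $e^{\sigma|\xi|}\le\prod_je^{\sigma|\xi_j|}$ and $P(\xi)\lesssim\sum_jP(\xi_j)$. Plancherel's theorem gives
\[
\|D^{d-2}(z_1\cdots z_{n-1})\|_{L^2_tG^{\sigma,1}}\lesssim\sum_{j=1}^{n-1}\Big\|(P(D)z_j^\sharp)\prod_{l\ne j}z_l^\sharp\Big\|_{L^2_{x,t}},
\]
and \eqref{eq:products} with $m=n-1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Lambda}]
Normalize $\|u\|_{X^\sigma}=1$. Since $|\psi|\le1$ and $|\psi'|\le\delta^{-1}$, the first line of \eqref{eq:X} gives $\|\psi u\|_{X^\sigma}\lesssim1$. Put $z_1=\psi u$ and $z_j=u_j$ for $j\ge2$. Up to a constant factor, the integral to be estimated is
\begin{equation}\label{eq:form}
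\int_{\substack{\xi_1+\dots+\xi_n=0\\ \tau_1+\dots+\tau_n=0}}\M\prod_{j=1}^n\widetilde{z_j}(\xi_j,\tau_j),\qquad \M=\sum_{j=1}^n\omega_j(\xi_j)\sinh^2(\sigma\xi_j).
\end{equation}
It converges absolutely because $u\in X^\rho$ with $\rho>\sigma$. Let $\lambda_j=\tau_j-\omega_j(\xi_j)$. On the domain of integration,
\[
\Phi=\sum_j\omega_j(\xi_j)=-\sum_j\lambda_j .
\]
Since $\omega_j(\xi_j)=\pm|\xi_j|^d$, Lemma \ref{lem:weight} applies. Summing over the permutations $\pi$ of $\{1,\dots,n\}$ removes the ordering assumption and yields
\begin{equation}\label{eq:split}
|\M|\lesssim\sigma^2\prod_{j=1}^ne^{\sigma|\xi_j|}\sum_\pi\Big(|\xi_{\pi(1)}||\xi_{\pi(2)}|\sum_{l=1}^n|\lambda_l|+P(\xi_{\pi(1)})|\xi_{\pi(2)}||\xi_{\pi(3)}||\xi_{\pi(4)}|\Big).
\end{equation}
Let $w_j=z_j^\sharp$, and define $w_j^*$ by $\widetilde{w_j^*}(\xi,\tau)=|\tau-\omega_j(\xi)|\,\widetilde{w_j}(\xi,\tau)$. The function $w_j$ (for odd $j$) or $\overline{w_j}$ (for even $j$) has $X^0$ norm $\lesssim1$. By \eqref{eq:X} and Lemma \ref{lem:transfer},
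\begin{equation}\label{eq:wj}
\|w_j\|_{L^\infty_tH^1}\lesssim1,\qquad\|w_j\|_{L^2_tH^1}\lesssim\delta^{1/2},\qquad\|w_j^*\|_{L^2_tH^1}\lesssim\delta^{-1/2}.
\end{equation}
Insert \eqref{eq:split} in \eqref{eq:form} and return to physical space by Plancherel's theorem. We obtain $\sigma^2$ times a finite sum of integrals of two kinds, and it remains to bound each by a constant.

In an integral of the first kind, $(g_1,\dots,g_n)$ is a permutation of $(w_1,\dots,w_n)$ in which exactly one $w_l$ has been replaced by $w_l^*$. By Cauchy--Schwarz in $x$ and the embedding $H^1\subset L^\infty$,
\[
\Big|\iint(|D|g_1)(|D|g_2)\,g_3\cdots g_n\,dx\,dt\Big|\lesssim\int_\R\prod_{j=1}^n\|g_j(t)\|_{H^1}\,dt\lesssim\delta^{-1/2}\delta^{1/2}=1 .
\]
Here we used \eqref{eq:wj}, placing $w_l^*$ and one other factor in $L^2_t$ and the rest in $L^\infty_t$.

In an integral of the second kind, $(g_1,\dots,g_n)$ is a permutation of $(w_1,\dots,w_n)$. H\"older's inequality and \eqref{eq:products} with $m=n-3$ give
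\[
\Big|\iint(P(D)g_1)\prod_{j=2}^4(|D|g_j)\prod_{j=5}^ng_j\,dx\,dt\Big|
\le\Big\|(P(D)g_1)\prod_{j=5}^ng_j\Big\|_{L^2_{x,t}}\prod_{j=2}^4\big\||D|g_j\big\|_{L^6_{x,t}}\lesssim1 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS} J.~Ahn, J.~Kim and I.~Seo, On the radius of spatial analyticity for defocusing nonlinear Schr\"odinger equations, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 423--439.

\bibitem{AK} J.~Ahn and C.~Kwak, Normal form smoothing and spatial analyticity for the dispersion-generalized periodic KdV equation, arXiv:2611.06313.

\bibitem{BC} M.~Baldasso and S.~Correia, Nonlinear smoothing implies improved lower bounds on the radius of spatial analyticity for nonlinear dispersive equations, arXiv:2507.13083.

\bibitem{BP} M.~Baldasso and M.~Panthee, Improved algebraic lower bound for the radius of spatial analyticity for the generalized KdV equation, \emph{Nonlinear Anal. Real World Appl.} 77 (2024), 104054.

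\bibitem{BPTV} D.~Berti, F.~Planchon, N.~Tzvetkov and N.~Visciglia, New bounds on the high Sobolev norms of the 1d NLS solutions, arXiv:2407.17993.

\bibitem{BGK} J.~L. Bona, Z.~Gruji\'c and H.~Kalisch, Algebraic lower bounds for the uniform radius of spatial analyticity for the generalized KdV equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 22 (2005), 783--797.

\bibitem{Bo93} J.~Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, II, \emph{Geom. Funct. Anal.} 3 (1993), 107--156, 209--262.

\bibitem{Bo04} J.~Bourgain, Remarks on stability and diffusion in high-dimensional Hamiltonian systems and partial differential equations, \emph{Ergodic Theory Dynam. Systems} 24 (2004), 1331--1357.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka and T.~Tao, Multilinear estimates for periodic KdV equations, and applications, \emph{J. Funct. Anal.} 211 (2004), 173--218.

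\bibitem{CKO} J.~Colliander, S.~Kwon and T.~Oh, A remark on normal forms and the ``upside-down'' $I$-method for periodic NLS: growth of higher Sobolev norms, arXiv:1010.2501.

\bibitem{CL} S.~Correia and P.~Leite, Sharp local existence and nonlinear smoothing for dispersive equations with higher-order nonlinearities, \emph{Math. Z.} 310 (2025), Paper No.~60.

\bibitem{COS} S.~Correia, F.~Oliveira and J.~D. Silva, Sharp local well-posedness and nonlinear smoothing for dispersive equations through frequency-restricted estimates, \emph{SIAM J. Math. Anal.} 56 (2024), 5604--5633.

\bibitem{DMT} T.~T. Dufera, S.~Mebrate and A.~Tesfahun, On the persistence of spatial analyticity for the beam equation, arXiv:2203.08585.

\bibitem{FP} R.~O. Figueira and M.~Panthee, Evolution of the radius of analyticity for mKdV-type equations, arXiv:2603.25427.

\bibitem{GB} T.~Getachew and B.~Belayneh, New asymptotic lower bound for the radius of analyticity of solutions to nonlinear Schr\"odinger equation, \emph{Anal. Appl. (Singap.)} 22 (2024), 815--832.

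\bibitem{HW} J.~Huang and M.~Wang, New lower bounds on the radius of spatial analyticity for the KdV equation, \emph{J. Differential Equations} 266 (2019), 5278--5317.

\bibitem{KPV91} C.~E. Kenig, G.~Ponce and L.~Vega, Oscillatory integrals and regularity of dispersive equations, \emph{Indiana Univ. Math. J.} 40 (1991), 33--69.

\bibitem{KPV93} C.~E. Kenig, G.~Ponce and L.~Vega, Well-posedness and scattering results for the generalized Korteweg--de Vries equation via the contraction principle, \emph{Comm. Pure Appl. Math.} 46 (1993), 527--620.

\bibitem{SdS} S.~Selberg and D.~O. da Silva, Lower bounds on the radius of spatial analyticity for the KdV equation, \emph{Ann. Henri Poincar\'e} 18 (2017), 1009--1023.

\bibitem{ST} S.~Selberg and A.~Tesfahun, On the radius of spatial analyticity for the 1d Dirac--Klein--Gordon equations, \emph{J. Differential Equations} 259 (2015), 4732--4744.

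\bibitem{ST4} S.~Selberg and A.~Tesfahun, On the radius of spatial analyticity for the quartic generalized KdV equation, \emph{Ann. Henri Poincar\'e} 18 (2017), 3553--3564.

\bibitem{Str} R.~S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

\bibitem{Tao} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.

\bibitem{Tes} A.~Tesfahun, On the radius of spatial analyticity for cubic nonlinear Schr\"odinger equations, \emph{J. Differential Equations} 263 (2017), 7496--7512.

\end{thebibliography}

\end{document}
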